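\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\DIM}{DIM}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tLambda}{\widetilde{\Lambda}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Multiple Partitions and Macdonald Multiplicities]
{The Martin Boundary of Branching Graphs of Multiple Partitions with Macdonald Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic functions on branching graphs, Martin boundary, multiple partitions, Macdonald symmetric functions, Kerov's conjecture, random Young tableaux}

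\begin{abstract}
Strahov represented the harmonic functions on the graph of multiple partitions with Jack edge multiplicities by measures on the generalized Thoma set. We consider the same graph with Macdonald multiplicities, allowing each component its own parameters $q,t\in(-1,1)$. We prove that its Martin kernel is approximated by a product of extended Macdonald functions, uniformly over the $n$th level and with an error $O(n^{-c})$. It follows that the whole Martin boundary is the generalized Thoma set, and that a sequence of vertices converges to a boundary point exactly when its normalized rows, columns and component sizes converge.

Already for one component, that is, for the Young graph with Macdonald multiplicities, earlier work identified only the minimal boundary. Our proof uses neither Matveev's solution of Kerov's conjecture nor Gorin's law of large numbers. It gives a new proof of the first, and extends the second to negative parameters.
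\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the following question. Choose a vertex at a high level of a branching graph, and a random path from the root to that vertex. What does the beginning of the path look like? The answer is encoded in the \emph{Martin kernel} of the graph, and the possible limits of this kernel form the \emph{Martin boundary}. The Martin boundary contains the \emph{minimal boundary}, which is the set of extreme harmonic functions, but in general it can be larger.

For the Young graph, the minimal boundary is described by Thoma's theorem \cite{Thoma} on characters of the infinite symmetric group. Vershik and Kerov \cite{VK} found the asymptotics of the Martin kernel. They thereby showed that the two boundaries coincide, and that Thoma's parameters are the frequencies of rows and columns of growing diagrams. Kerov, Okounkov, and Olshanski \cite{KOO} did the same for the Young graph with Jack edge multiplicities, whose degenerate case governs Kingman's partition structures \cite{Kingman}. Wreath products of a finite group $G$ with the symmetric groups lead to graphs whose vertices are families of Young diagrams, or multiple partitions, see Hora and Hirai \cite{HH}. Strahov \cite{Strahov} introduced the Jack deformation $\Gamma_\theta(G)$ of such a graph. His main theorem \cite[Theorem 3.4]{Strahov}, which he derives from the asymptotics of the Martin kernel, is a bijection between the harmonic functions on $\Gamma_\theta(G)$ and the probability measures on the generalized Thoma set $\Omega(G)$.

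These asymptotic results rest on exact formulae for the Martin kernel, such as its expression through shifted Jack polynomials. No comparable formula is known for Macdonald multiplicities, see \cite[Section 1.3]{Matveev}, and in that case the theory took another route. Kerov \cite{Kerov} conjectured a description of the minimal boundary in 1992, and Matveev \cite{Matveev} proved it by classifying the Macdonald-positive specializations. Bufetov and Petrov \cite{BP} proved a law of large numbers for the extreme Hall--Littlewood measures without Plancherel component. Recently Gorin \cite{Gorin} proved it for all extreme measures and all $0\le q,t<1$. These theorems control the Martin kernel along almost every path of an extreme measure, but they do not control it along a prescribed sequence of diagrams. Gorin notes in \cite[Section 1.3.4]{Gorin} that attempts to adapt the known approaches to Martin boundaries to this setting did not succeed.

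Here we find the asymptotics of the Macdonald Martin kernel for \emph{all} diagrams, with a power saving in the error (Theorem \ref{ONE}). This leads to our main result, Theorem \ref{MAIN}. It describes the Martin kernel, the Martin boundary and the harmonic functions for graphs of multiple partitions whose components carry arbitrary Macdonald or Jack parameters. Strahov's theorem for $\theta>0$ is the case in which all components have the same Jack parameter.

In the absence of an exact formula we study the random path itself, viewed as a Young tableau with a short-range interaction between its boxes. We show that the long rows and columns of a diagram are filled at constant speeds, and that in the rest of the diagram consecutive boxes are usually far apart. The first fact produces the parameters $\alpha$ and $\beta$, and the second produces the Plancherel component.

Section \ref{SecResults} contains the definitions, the results, and a comparison with earlier work. Section \ref{SecTab} introduces the tableau model. Sections \ref{SecFew} and \ref{SecRows} treat the long rows, and Section \ref{SecCore} treats the rest of the diagram. The theorems are proved in Sections \ref{SecOne} and \ref{SecMain}.

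\section{The branching graph $\Gamma_\pi(G)$. The Martin boundary and harmonic functions}\label{SecResults}

\subsection{The branching graph $\Gamma_\pi(G)$}
Our notation for partitions and symmetric functions is that of Macdonald \cite{Macdonald}. We write $\Y_n$ for the set of Young diagrams with $n$ boxes, $\Sym$ for the real algebra of symmetric functions, and $n^{\downarrow m}=n(n-1)\cdots(n-m+1)$.

By a \emph{parameter} we mean either a pair $(q,t)\in(-1,1)^2$ or a number $\theta>0$. Accordingly, $P_\lambda$ is the Macdonald or the Jack symmetric function. The coefficients in the Pieri rule
\[
p_1P_\mu=\sum_{\lambda:\,\mu\nearrow\lambda}\chi(\mu,\lambda)P_\lambda
\]
are positive, and serve as edge multiplicities on the Young graph. The \emph{weight} of a path is the product of the multiplicities of its edges. Let $\dim(\mu,\lambda)$ be the total weight of the paths from $\mu$ to $\lambda$, and let $\dim\lambda=\dim(\emptyset,\lambda)$.

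Let $G$ be a finite group whose irreducible representations have dimensions $d_1,\ldots,d_k$, and let $\pi=(\pi_1,\ldots,\pi_k)$ be a list of parameters. The $n$th level of $\Gamma_\pi(G)$ is the set $\Y_n^{(k)}$ of families $\Lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ of Young diagrams with $n$ boxes in total. An edge adds one box to one component. If it changes the $l$th component from $\mu$ to $\lambda$, its multiplicity is $d_l\chi(\mu,\lambda)$, where $\chi$ has parameter $\pi_l$. Define $\DIM$ for this graph in the same way as $\dim$. The \emph{Martin kernel} is
\[
K(\tLambda,\Lambda)=\frac{\DIM(\tLambda,\Lambda)}{\DIM\Lambda}.
\]

A nonnegative function $\varphi$ on the vertices is \emph{harmonic} if it equals $1$ at the root and
\[
\varphi(\tLambda)=\sum_{\Lambda:\,\tLambda\nearrow\Lambda}\DIM(\tLambda,\Lambda)\varphi(\Lambda)
\]
for all $\tLambda$. Then $\mathcal M_n(\Lambda)=\DIM(\Lambda)\varphi(\Lambda)$ is a probability measure on $\Y_n^{(k)}$. A sequence of vertices $\Lambda_1,\Lambda_2,\ldots$ whose levels tend to infinity is \emph{regular} if the functions $K(\cdot,\Lambda_j)$ converge pointwise. The set of all such limits, with the topology of pointwise convergence, is the Martin boundary.

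\subsection{The generalized Thoma set}
The set $\Omega(G)$ consists of the collections $\omega=(\alpha^{(l)},\beta^{(l)},\delta^{(l)})_{l=1}^k$ in which $\alpha^{(l)}$ and $\beta^{(l)}$ are nonincreasing sequences of nonnegative numbers, and
\[
\sum_i\bigl(\alpha_i^{(l)}+\beta_i^{(l)}\bigr)\le\delta^{(l)},\qquad \delta^{(1)}+\ldots+\delta^{(k)}=1.
\]
It is compact and metrizable in the product topology. To $\Lambda\in\Y_n^{(k)}$ we attach the point $\omega_\Lambda$ given by the normalized Frobenius coordinates
\[
\alpha_i^{(l)}=\frac{(\lambda_i^{(l)}-i+\frac12)_+}{n},\qquad
\beta_i^{(l)}=\frac{((\lambda^{(l)})'_i-i+\frac12)_+}{n},\qquad
\delta^{(l)}=\frac{|\lambda^{(l)}|}{n}.
\]
For a Macdonald or a Jack parameter put, respectively,
\[
\zeta_m=(-1)^{m-1}\frac{1-q^m}{1-t^m}\Bigl(\frac{1-t}{1-q}\Bigr)^m,\qquad \zeta_m=(-\theta)^{m-1}.
\]
Let $f\mapsto f^o_l$ be the homomorphism from $\Sym$ to functions on $\Omega(G)$ defined by
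\begin{equation}\label{ext}
p^o_{1,l}=\delta^{(l)},\qquad
p^o_{m,l}=\sum_i\bigl(\alpha_i^{(l)}\bigr)^m+\zeta_m\sum_i\bigl(\beta_i^{(l)}\bigr)^m\quad(m\ge2),
\end{equation}
where $\zeta_m$ has parameter $\pi_l$. For $\tLambda=(\mu^{(1)},\ldots,\mu^{(k)})$ set
\[
\KK(\tLambda,\omega)=\prod_{l=1}^k d_l^{-|\mu^{(l)}|}\,P^o_{\mu^{(l)},l}(\omega),
\]
where $P_{\mu^{(l)}}$ also has parameter $\pi_l$. When $k=1$ we drop the index $l$ and write $\omega=(\alpha,\beta)$.

\subsection{The main results}
\begin{thm}\label{MAIN}
Let $G$ be a finite group with $k$ conjugacy classes, and let $\pi$ be any list of $k$ parameters.

\textup{(a)} There is $c=c(\pi)>0$ such that for every vertex $\tLambda$ and all $n\ge1$
\[
\max_{\Lambda\in\Y_n^{(k)}}\bigl|K(\tLambda,\Lambda)-\KK(\tLambda,\omega_\Lambda)\bigr|\le C(\tLambda,\pi)\,n^{-c}.
\]

\textup{(b)} A sequence of vertices $\Lambda_j$ whose levels tend to infinity is regular if and only if $\omega_{\Lambda_j}$ converges in $\Omega(G)$. The map $\omega\mapsto\KK(\cdot,\omega)$ is a homeomorphism of $\Omega(G)$ onto the Martin boundary of $\Gamma_\pi(G)$, and every point of the Martin boundary is minimal.

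\textup{(c)} The formula
\begin{equation}\label{rep}
\varphi(\tLambda)=\int_{\Omega(G)}\KK(\tLambda,\omega)\,\mathcal P(d\omega)
\end{equation}
is a bijection between the harmonic functions $\varphi$ on $\Gamma_\pi(G)$ and the probability measures $\mathcal P$ on $\Omega(G)$. The measure $\mathcal P$ is the weak limit of the images of $\mathcal M_n$ under $\Lambda\mapsto\omega_\Lambda$.
\end{thm}

Almost all of the work goes into the case of one component.

\begin{thm}\label{ONE}
Let $q,t\in(-1,1)$. There is $c=c(q,t)>0$ such that for every Young diagram $\mu$, all $n\ge1$ and all $\lambda\in\Y_n$
\[
\Bigl|\frac{\dim(\mu,\lambda)}{\dim\lambda}-P_\mu^o(\omega_\lambda)\Bigr|\le C(\mu,q,t)\,n^{-c}.
\]
\end{thm}

\begin{cor}\label{COR}
Let $k=1$ and $q,t\in(-1,1)$.

\textup{(a)} \textup{(Matveev \cite{Matveev}.)} The homomorphisms $\Sym\to\R$ that send $p_1$ to $1$ and are nonnegative on all $P_\lambda$ are exactly the maps $f\mapsto f^o(\omega)$.

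\textup{(b)} There is $C=C(q,t)$ with the following property. Let $\omega=(\alpha,\beta)$ be arbitrary, and let $\lambda\in\Y_n$ have the distribution $\dim(\lambda)P^o_\lambda(\omega)$. Then, with probability at least $1-C\exp(-n^{4/5})$,
\[
\sup_i\Bigl|\frac{\lambda_i}{n}-\alpha_i\Bigr|+\sup_i\Bigl|\frac{\lambda'_i}{n}-\beta_i\Bigr|\le Cn^{-1/20}.
\]
\end{cor}

\subsection{Remarks on Theorem \ref{MAIN} and related works}
\subsubsection{Jack parameters}
If $\pi_1=\ldots=\pi_k=\theta$, then $\Gamma_\pi(G)$ is Strahov's graph, and the result is his \cite{Strahov}. The case $k=1$ is due to Kerov, Okounkov, and Olshanski \cite{KOO}, and we quote their estimate for the Jack components. The value $\theta=0$ is excluded here, since $\KK$ then does not depend on $\beta$. For Jack parameters one can take $c=1/2$. Our exponent for Macdonald parameters is much smaller, and we do not know the optimal one.

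\subsubsection{The minimal boundary}
The extreme harmonic functions on $\Gamma_\pi(G)$, and hence the bijection in part (c), can also be obtained by combining \cite{Matveev} and \cite{KOO} with Safonkin's result on direct products of graphs \cite[Proposition A.4]{Safonkin}. The new statements are parts (a) and (b). To the best of our knowledge they are new even for $k=1$ and $q=0$.

\subsubsection{The law of large numbers}
For $0\le q,t<1$ and fixed $\omega$, Gorin \cite[Theorem 1.1]{Gorin} bounds the probability of a deviation of fixed size by $Ce^{-cn}$. In that regime his bound is stronger than Corollary \ref{COR}(b). The corollary covers negative parameters, is uniform in $\omega$, and allows deviations that shrink as a power of $n$. Its source, Proposition \ref{LINEAR}, is a law of large numbers conditioned on an arbitrary endpoint of the path.

\subsubsection{Matrices over a finite field}
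Let $q=0$, and let $1/t$ be the order of a finite field. Choose uniformly an upper unitriangular $n\times n$ matrix of Jordan type $\lambda$ over this field. Its top left $m\times m$ corner has Jordan type $\mu\in\Y_m$ with probability $\dim(\mu)\dim(\mu,\lambda)/\dim\lambda$, see \cite{Borodin} and \cite[Section 4]{GKV}. By Theorem \ref{ONE} this probability is $\dim(\mu)P^o_\mu(\omega_\lambda)+O(n^{-c})$ for every $\lambda$.

\section{Paths as tableaux with a short-range interaction}\label{SecTab}
In Sections \ref{SecTab}--\ref{SecOne} we fix $q,t\in(-1,1)$ and put $\rho=\max(|q|,|t|,\frac12)$. The constants $C$, and those implied by $O(\cdot)$, depend only on $q,t$ and on the symmetric function (or the degree $d$) under consideration. A box in row $i$ and column $j$ is written $(i,j)$, and $|x-y|$ is the $\ell^1$-distance between boxes.

\subsection{Three facts about Macdonald functions}
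For integers $a,l\ge0$ set
\[
\mathsf b(a,l)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},\qquad F(a,l)=\frac{\mathsf b(a,l+1)}{\mathsf b(a,l)}.
\]
These numbers are positive, and
\begin{equation}\label{decay}
|\log\mathsf b(a,l)|+|\log F(a,l)|\le C\rho^{a+l}.
\end{equation}

The first fact is the Pieri rule \cite[VI, (6.24)(iv)]{Macdonald}. The coefficient of $P_\lambda$ in $e_mP_\mu$ vanishes unless $\lambda/\mu$ is a vertical strip with $m$ boxes. If this strip occupies the set of rows $I$, the coefficient is
\begin{equation}\label{pieri}
\prod_{i\in I}\ \prod_{i'<i,\ i'\notin I}F(\lambda_{i'}-\lambda_i,\,i-i'-1).
\end{equation}
In particular, if $\lambda/\mu$ is the single box $(i,j)$, then
\begin{equation}\label{edge}
\chi(\mu,\lambda)=\prod_{i'<i}F(\mu_{i'}-j,\,i-i'-1).
\end{equation}

The second fact is that for $z_1\ge\ldots\ge z_r>0$, $l(\lambda)\le r$ and $n\ge\max(|\lambda|,1)$
\begin{equation}\label{mono}
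z^\lambda\le P_\lambda(z_1,\ldots,z_r)\le (Cn)^{r^2}z^\lambda .
\end{equation}
Indeed, by \cite[VI, $(7.13')$ and (6.24)(ii)]{Macdonald}, $P_\lambda(z)$ is a sum of monomials indexed by at most $(n+1)^{r^2}$ semistandard tableaux. Each monomial is at most $z^\lambda$, and $z^\lambda$ occurs with coefficient $1$. Each coefficient is a product, over $r$ horizontal strips, of ratios of the numbers $\mathsf b(\mathrm{arm},\mathrm{leg})$ of certain boxes before and after the strip is added. The boxes of one row have distinct arms, so by \eqref{decay} each strip contributes a factor $e^{O(r)}$.

The third fact is duality \cite[VI, (5.1)]{Macdonald}. The automorphism $\iota$ of $\Sym$ given by $p_m\mapsto\zeta_mp_m$ fixes $p_1$, and sends $P_\lambda(\cdot\,;q,t)$ to a positive multiple of $P_{\lambda'}(\cdot\,;t,q)$.

\subsection{The weight of a tableau}
A \emph{tableau} of skew shape $\Theta$ is an injective map $T:\Theta\to\R$ that increases along rows and columns. It is \emph{standard} if its values are $1,\ldots,|\Theta|$. Standard tableaux of shape $\lambda/\nu$ are the same as paths from $\nu$ to $\lambda$. For boxes $x=(i',j')$ and $y=(i,j)$ with $i'<i$ and $j'>j$ put
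\[
u(x,y)=\frac{F(j'-j-1,\,i-i'-1)}{F(j'-j,\,i-i'-1)},\qquad\text{so that}\qquad|\log u(x,y)|\le C\rho^{|x-y|}.
\]
Let $w(T)$ be the product of $u(x,y)$ over all such pairs in $\Theta$ with $T(x)>T(y)$. It depends only on the relative order of the entries of $T$.

\begin{prop}\label{GIBBS}
The path from $\nu$ to $\lambda$ with tableau $T$ has weight $\varkappa(\nu,\lambda)w(T)$, where $\varkappa(\nu,\lambda)$ does not depend on $T$, and $|\log\varkappa(\nu,\lambda)|\le C\,l(\lambda)$.
\end{prop}
\begin{proof}
Suppose that the path adds the box $y=(i,j)$ to the diagram $\mu$, and let $i'<i$. The boxes of row $i'$ that are added later are the $(i',j')$ with $\mu_{i'}<j'\le\lambda_{i'}$. The product of $u((i',j'),y)$ over these boxes telescopes to $F(\mu_{i'}-j,i-i'-1)/F(\lambda_{i'}-j,i-i'-1)$. By \eqref{edge} the claim holds with
\[
\varkappa(\nu,\lambda)=\prod_{(i,j)\in\lambda/\nu}\ \prod_{i'<i}F(\lambda_{i'}-j,\,i-i'-1).
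\]
By \eqref{decay}, row $i$ contributes at most $C\sum_{j\le\lambda_i}\sum_{i'<i}\rho^{\lambda_i-j+i-i'-1}=O(1)$ to $|\log\varkappa|$.
\end{proof}

Let $\PB_\Theta$ be the probability measure on standard tableaux of shape $\Theta$ that is proportional to $w$, and let $\E_\Theta$ be its expectation. We write $x_m$ for the box with entry $m$. If $\Theta=\lambda/\nu$, we put $\lambda[m]=\nu\cup\{x_1,\ldots,x_m\}$. Given $\lambda[a]$ and $\lambda[b]$, the part of the path between them has the law $\PB_{\lambda[b]/\lambda[a]}$.

If $\Theta$ is the disjoint union of $A$ and $B$, then
\begin{equation}\label{cut}
\Bigl|\log\frac{w(T)}{w(T|_A)\,w(T|_B)}\Bigr|\le C\sum_{x\in A,\,y\in B}\rho^{|x-y|}.
\end{equation}
The sum on the right is always $O(|A|)$, and so is $\log w(T|_A)$. The sum is $O(r)$ if a vertical line separates $A$ from $B$ and one of them meets at most $r$ rows. The same holds for a horizontal line and $r$ columns.

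\subsection{The Martin kernel as a local average}
Let $N=|\lambda/\nu|$. For homogeneous $f\in\Sym$ of degree $d\le N$ define
\[
\phi_{\lambda/\nu}(f)=\frac{\text{the coefficient of $P_\lambda$ in }f\,p_1^{N-d}P_\nu}{\dim(\nu,\lambda)}.
\]
Thus $\phi_\lambda(P_\mu)=\dim(\mu,\lambda)/\dim\lambda$.

For $x=(i',j')$ and $y=(i,j)$ put $E(x,y)=1/F(j'-j,i-i'-1)$ if $i'<i$ and $j'\ge j$, and $E(x,y)=0$ otherwise. Let $\kappa=(\kappa_1,\kappa_2,\ldots)$ be a finite sequence of nonnegative integers with sum $d$, and write $e_\kappa=\prod e_{\kappa_a}$ and $\kappa!=\prod\kappa_a!$. Cut $\{1,\ldots,d\}$ into consecutive blocks of sizes $\kappa_1,\kappa_2,\ldots$, and set
\[
X_\kappa(y_1,\ldots,y_d)=\prod_{a<b\text{ in the same block}}E(y_a,y_b).
\]
Then $0\le X_\kappa\le C$.

\begin{prop}\label{LOCAL}
For $0\le m\le N-d$ we have $\phi_{\lambda/\nu}(e_\kappa)=\E_{\lambda/\nu}X_\kappa(x_{m+1},\ldots,x_{m+d})$.
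\end{prop}
\begin{proof}
Consider one block of consecutive boxes of a path. Its contribution to $X_\kappa$ is nonzero exactly when these boxes form a vertical strip and are added from top to bottom. In that case, by \eqref{edge}, the weight of this part of the path is the product \eqref{pieri} without the restriction $i'\notin I$. The factors $E$ cancel the terms with $i'\in I$, and leave the Pieri coefficient. It remains to multiply $P_\nu$ successively by $p_1^m$, by $e_{\kappa_1},e_{\kappa_2},\ldots$, and by $p_1^{N-m-d}$.
\end{proof}

The functions $e_\kappa$ span $\Sym$. Therefore $\phi_\Theta$ depends only on the set of boxes $\Theta$, we have $\phi_\Theta(f)=O(1)$, and
\begin{equation}\label{avg}
\phi_{\lambda/\nu}(f)=\E_{\lambda/\nu}\,\phi_{\lambda[b]/\lambda[a]}(f)\qquad(0\le a,\ \ a+d\le b\le N).
\end{equation}
By duality, the $(q,t)$-weight of a path and the $(t,q)$-weight of its transpose differ by a factor that depends only on the endpoints. Hence transposition carries $\PB^{q,t}_\Theta$ to $\PB^{t,q}_{\Theta'}$. Duality also gives
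\begin{equation}\label{dual}
\phi_\Theta^{q,t}(f)=\phi_{\Theta'}^{t,q}(\iota f).
\end{equation}

\section{Skew diagrams with few rows}\label{SecFew}
In this Section $\nu\subseteq\lambda$ have at most $r$ rows, and $n\ge\max(|\lambda|,2)$. We put $v_i=\lambda_i-\nu_i$ and $N=\sum v_i$. Both propositions below evaluate a Pieri expansion at a point $z$ and apply \eqref{mono}. Gorin \cite{Gorin} uses this combination of a monomial estimate with exponential tilting for a fixed number of variables. Here $r$ grows with $n$, and the $v_i$ need not be monotone.

\begin{prop}\label{FEW}
We have
\[
\log\dim(\nu,\lambda)=\log\frac{N!}{v_1!\cdots v_r!}+O\bigl(r^2\sqrt n\log n\bigr).
\]
\end{prop}
\begin{proof}
We begin with a factorization. Let $\mu\subseteq\tilde\mu$ have at most $r$ rows. Suppose that $\{1,\ldots,r\}$ is cut into intervals $J$, and that $\tilde\mu_{i+1}\le\mu_i$ whenever there is a cut between $i$ and $i+1$. Write $\mu^J=(\mu_i)_{i\in J}$. The paths from $\mu$ to $\tilde\mu$ are then exactly the shuffles of paths from $\mu^J$ to $\tilde\mu^J$. A factor of \eqref{edge} with $i'$ and $i$ in different intervals has first argument at least $\tilde\mu_i-j$. As in Proposition \ref{GIBBS}, the product of all such factors is $e^{O(r)}$. Hence
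\begin{equation}\label{shuffle}
\frac{\dim(\mu,\tilde\mu)}{|\tilde\mu/\mu|!}=e^{O(r)}\prod_J\frac{\dim(\mu^J,\tilde\mu^J)}{|\tilde\mu^J/\mu^J|!}.
\end{equation}
Put $D=\lceil\sqrt n\,\rceil$.

\emph{The lower bound.} Let $g_i(b)=\lfloor\nu_i+v_ib/D\rfloor$ for $0\le b\le D$, with $g_i(b)=\nu_i$ for $b<0$ and $g_i(b)=\lambda_i$ for $b>D$. This quantity is nondecreasing in $b$ and nonincreasing in $i$. Define $\mu^b_i=g_i(b-i)$. Then $\mu^1=\nu$ and $\mu^{D+r}=\lambda$. Moreover $\mu^{b+1}_{i+1}\le\mu^b_i$, so \eqref{shuffle} applies to each pair $\mu^b\subseteq\mu^{b+1}$ with one-element intervals. Put $v_{i,b}=\mu_i^{b+1}-\mu_i^b$ and $m_b=\sum_iv_{i,b}$. Since $N!/\prod m_b!\le(D+r)^N$, we get
\[
\dim(\nu,\lambda)\ge e^{-Cr(D+r)}\prod_b\frac{m_b!}{\prod_iv_{i,b}!}\ge \frac{e^{-Cr(D+r)}\,N!}{(D+r)^N\prod_{i,b}v_{i,b}!}.
\]
For fixed $i$, the numbers $v_{i,b}$ with $i\le b<i+D$ differ by at most one, and the others vanish. So $v_i!/\prod_bv_{i,b}!$ is the largest multinomial coefficient with $D$ parts, and it is at least $D^{v_i}(n+1)^{-D}$. Since $(1+r/D)^N\le e^{r\sqrt n}$, the lower bound follows.

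\emph{The upper bound.} We would like to tilt by $z_i=v_i+1$, but \eqref{mono} requires $z$ to be nonincreasing. We therefore let the order of the $z_i$ change along the path. Put $\xi_i=\log(v_i+1)$. Let $\mathcal S$ be the set of rearrangements $\eta$ of $\xi$ such that $\eta_1+\ldots+\eta_j\ge\xi_1+\ldots+\xi_j$ for all $j$. For a diagram $\mu$ with at most $r$ rows define
\[
\Phi(\mu)=\min_{\eta\in\mathcal S}\sum_{i=1}^r\eta_i(\mu_i+Di).
\]
Summation by parts and the choice $\eta=\xi$ give, respectively, the two inequalities
\begin{equation}\label{Phi}
0\le\Phi(\mu)-\sum_i\xi_i\mu_i\le Dr^2\log(n+1).
\end{equation}

Fix $\mu$ with $|\mu|\le n$, let $\eta$ attain the minimum, and put $z_i=e^{\eta_i}$. If $\mu_i-\mu_{i+1}<D$, then $\eta_i\ge\eta_{i+1}$. Otherwise the exchange of $\eta_i$ and $\eta_{i+1}$ would stay in $\mathcal S$ and change the sum by $(\eta_{i+1}-\eta_i)(\mu_i-\mu_{i+1}-D)<0$. Cut $\{1,\ldots,r\}$ after each $i<r$ with $\mu_i-\mu_{i+1}\ge D$. Then $z$ is nonincreasing on each of the resulting intervals $J$. Evaluating the expansion of $p_1^{m}P_{\mu^J}$ at $z_J=(z_i)_{i\in J}$ and using \eqref{mono}, we obtain
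\[
\sum_{\tau:\ l(\tau)\le|J|,\ |\tau/\mu^J|=m}\dim(\mu^J,\tau)\,z_J^{\tau-\mu^J}\le(Cn)^{|J|^2}\Bigl(\sum_{i\in J}z_i\Bigr)^{m}.
\]
If $|\tilde\mu/\mu|\le D$, then \eqref{shuffle} applies with these intervals. Also $e^{\Phi(\tilde\mu)-\Phi(\mu)}\le z^{\tilde\mu-\mu}$ and $\sum z_i=N+r$. So the multinomial theorem gives, for $m\le D$,
\[
\sum_{\tilde\mu:\ l(\tilde\mu)\le r,\ |\tilde\mu/\mu|=m}\dim(\mu,\tilde\mu)\,e^{\Phi(\tilde\mu)}\le(Cn)^{r^2}(N+r)^m\,e^{\Phi(\mu)}.
\]
Since $N\le D^2$, at most $D$ applications of this inequality lead from $\nu$ to the level of $\lambda$. Together with \eqref{Phi} they yield
\[
\dim(\nu,\lambda)\prod_i(v_i+1)^{v_i}\le e^{Cr^2\sqrt n\log n}(N+r)^N.
\]
It remains to use $(N+r)^N\le N!\,e^{N+r}$ and $(v+1)^{v+1}\ge v!\,e^v$.
\end{proof}

\begin{prop}\label{ARM}
Let $f$ be homogeneous of degree $d$, where $1\le d\le N$. Let $z_1\ge\ldots\ge z_r>0$ have sum $1$. Suppose that $\varepsilon>0$ satisfies $r^2\sqrt n\log n\le\varepsilon^2N$ and $|v_i/(Nz_i)-1|\le\varepsilon$ for all $i$. Then $\phi_{\lambda/\nu}(f)=f(z_1,\ldots,z_r)+O(\varepsilon)$.
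\end{prop}
\begin{proof}
We may take $f=e_\kappa$. Since $\phi_{\lambda/\nu}(e_\kappa)=O(1)$ and $0\le e_\kappa(z)\le1$, we may also assume that $\varepsilon\le\frac12$ and $\varepsilon\sup X_\kappa\le\frac12$. Let $s=\pm\varepsilon$ and $B=\lfloor N/d\rfloor$. By the proof of Proposition \ref{LOCAL}, the coefficient of $P_\lambda$ in $(p_1^d+se_\kappa)^Bp_1^{N-Bd}P_\nu$ is $\dim(\nu,\lambda)\,\E_{\lambda/\nu}\Pi$, where
\[
\Pi=\prod_{b=0}^{B-1}\bigl(1+sX_\kappa(x_{bd+1},\ldots,x_{bd+d})\bigr)>0 .
\]
The same formula shows that all the other coefficients are nonnegative. Evaluation at $z$ therefore gives
\[
\dim(\nu,\lambda)P_\lambda(z)\,\E_{\lambda/\nu}\Pi\le(1+se_\kappa(z))^BP_\nu(z).
\]
The multinomial distribution with probabilities $v_i/N$ has its mode at $v$, and
\[
\sum_iv_i\log\frac{v_i}{Nz_i}\le\sum_iv_i\Bigl(\frac{v_i}{Nz_i}-1\Bigr)=N\sum_iz_i\Bigl(\frac{v_i}{Nz_i}-1\Bigr)^2\le N\varepsilon^2.
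\]
Hence $z^vN!/\prod v_i!\ge(N+1)^{-r}e^{-N\varepsilon^2}$. By \eqref{mono} and Proposition \ref{FEW} we conclude that
\[
\log\E_{\lambda/\nu}\Pi\le Bs\,e_\kappa(z)+CN\varepsilon^2 .
\]
On the other hand, $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$. So Jensen's inequality and Proposition \ref{LOCAL} give $\log\E_{\lambda/\nu}\Pi\ge Bs\,\phi_{\lambda/\nu}(e_\kappa)-CB\varepsilon^2$. Divide by $B\varepsilon\ge N\varepsilon/(2d)$, and use both signs of $s$.
\end{proof}

\section{Rows and columns are filled at constant speeds}\label{SecRows}
\begin{prop}\label{LINEAR}
Let $\lambda\in\Y_n$ and $\Delta=n^{19/20}$. With $\PB_\lambda$-probability at least $1-C\exp(-n^{4/5})$, the following holds for every $0\le m\le n$:
\begin{equation}\label{lin}
\Bigl|\lambda[m]_j-\frac mn\lambda_j\Bigr|\le2\Delta\quad\text{and}\quad\Bigl|\lambda[m]'_j-\frac mn\lambda'_j\Bigr|\le2\Delta\qquad\text{for all }j\ge1.
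\end{equation}
\end{prop}

In this Section and the next we work in continuous time. Let $T$ be a random tableau of shape $\lambda$ with entries in $[0,1]$, whose density with respect to Lebesgue measure is proportional to $w(T)$. The relative order of its entries has the law $\PB_\lambda$. The set of its entries is distributed as a sample of $n$ independent uniform points. We put $\lambda(s)=\{x:T(x)\le s\}$.

\begin{proof}
We may assume that $n$ is large. It suffices to prove that for each $j$ and each $s\in(0,1)$
\begin{equation}\label{goal}
\PB\bigl(|\lambda(s)_j-s\lambda_j|>\Delta\bigr)\le C\exp(-n^{9/10}/10).
\end{equation}
Indeed, one of the diagrams $\lambda(m/n)$ and $\lambda[m]$ contains the other. By Hoeffding's inequality their sizes differ by more than $\Delta$ with probability at most $2\exp(-2n^{9/10})$. A union bound over $m$ and $j\le n$ then gives the claim for rows, and transposition gives it for columns.

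Estimate \eqref{goal} is trivial if $\lambda_j\le\Delta$. So let $\lambda_j>\Delta$, which implies $j\le n^{1/20}$.

\emph{Step 1. Cutting the diagram.} Put $L=\lceil n^{7/8}\rceil$ and $r=\lambda'_{L+1}$, so that $j\le r\le n^{1/8}$. Let $\nu$ consist of the first $L$ columns of $\lambda$, and let $\tau=(\lambda_1-L,\ldots,\lambda_r-L)$. A tableau $T$ is a pair of tableaux $U,V$ of shapes $\nu,\tau$ such that
\[
V(i,1)>\sigma_i:=U(i,L),\qquad i=1,\ldots,r.
\]
By \eqref{cut} and the translation invariance of $u$, we have $w(T)=e^{O(r)}w(U)w(V)$.

Fix $U$. Almost surely the numbers $0,\sigma_1,\ldots,\sigma_r,s,1$ are distinct, and we list them as $s_0<\ldots<s_{r+2}$. Let $Y_i(s_a)$ be the number of entries in row $i$ of $V$ that do not exceed $s_a$. Call an array $y=(y_i(s_a))$ \emph{admissible} if $y(s_0),\ldots,y(s_{r+2})$ is a nested chain of Young diagrams from $\emptyset$ to $\tau$, and $y_i(\sigma_i)=0$ for all $i$. These are the possible values of $Y$.

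Let $\mathbb Q$ be the law that $Y$ would have if the rows were independent, and row $i$ consisted of $\tau_i$ independent uniform points of $[\sigma_i,1]$. Let $y$ be admissible, with increments $v_{i,a}=y_i(s_{a+1})-y_i(s_a)$, and let $N_a=\sum_iv_{i,a}$. Put $H=n^{7/8}\log n$, so that $r^3\sqrt n\log n\le H$. Propositions \ref{GIBBS} and \ref{FEW} give
\begin{equation}\label{free}
\begin{split}
\int_{\{Y=y\}}w(V)\,dV&=e^{O(r)}\prod_a\frac{(s_{a+1}-s_a)^{N_a}}{N_a!}\dim\bigl(y(s_a),y(s_{a+1})\bigr)\\
&=e^{O(H)}\prod_{i,a}\frac{(s_{a+1}-s_a)^{v_{i,a}}}{v_{i,a}!}
=e^{O(H)}\,\mathbb Q(y)\prod_{i=1}^r\frac{(1-\sigma_i)^{\tau_i}}{\tau_i!}.
\end{split}
\end{equation}

\emph{Step 2. Comparison with independent rows.} We claim that some admissible $y$ has $\mathbb Q(y)\ge e^{-CH}$. Take one sequence $\xi_1,\xi_2,\ldots$ of independent uniform points of $[0,1]$, and put the points $\sigma_i+(1-\sigma_i)\xi_b$ with $b\le\tau_i$ into row $i$. Since $\sigma_i$ increases with $i$ and $\tau_i$ does not, the resulting array is almost surely admissible. It takes some admissible value $y$ with probability at least $(n+1)^{-r(r+3)}$. Each of its rows has the same law as under $\mathbb Q$. Hence each row of $y$ has $\mathbb Q$-probability at least $(n+1)^{-r(r+3)}$, and $\mathbb Q(y)\ge(n+1)^{-r^2(r+3)}$. This proves the claim.

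Summing \eqref{free} over admissible arrays, we reach two conclusions:
\begin{itemize}
\item[(i)] the conditional law of $Y$ given $U$ is at most $e^{CH}\mathbb Q$;
\item[(ii)] the density of $U$ is proportional to $e^{O(H)}W(U)$, where $W(U)=w(U)\prod_{i\le r}(1-\sigma_i)^{\tau_i}$.
\end{itemize}

\emph{Step 3. The time $\sigma_j$ is small.} Let $A\subseteq\nu$ be the rectangle with $j$ rows and $L$ columns, and let $U_1$ be the restriction of $U$ to $\nu/A$. By \eqref{cut}, $w(U)=e^{O(jL)}w(U_1)$. Put
\[
Z_1=\int w(U_1)\prod_{j<i\le r}(1-\sigma_i)^{\tau_i}\,dU_1,
\]
where the integral is over all tableaux of shape $\nu/A$ with entries in $[0,1]$. The integral of $W$ over $\{\sigma_j\tau_j>\Delta/4\}$ is at most $e^{CjL-\Delta/4}Z_1$.

To bound the full integral of $W$ from below, keep only those $U$ whose entries are below $1/n$ on $A$ and above $1/n$ on $\nu/A$. The entries on $A$ range over a set of volume at least $n^{-jL}/(jL)!\ge n^{-2jL}$, and $1-\sigma_i\ge1-1/n$ for $i\le j$. The substitution $U_1\mapsto\frac1n+(1-\frac1n)U_1$ preserves $w(U_1)$. It multiplies each differential, and each $1-\sigma_i$ with $i>j$, by $1-1/n$. Therefore $\int W\ge e^{-CjL}n^{-2jL}(1-1/n)^nZ_1$. Since $jL\le2n^{37/40}$, conclusion (ii) gives
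\[
\PB(\sigma_j\tau_j>\Delta/4)\le\exp(CH+CjL\log n-\Delta/4)\le\exp(-\Delta/5).
\]

\emph{Step 4. Conclusion.} Under $\mathbb Q$ the variable $Y_j(s)$ is binomial with mean $\tau_j(s-\sigma_j)_+/(1-\sigma_j)$. This mean differs from $s\tau_j$ by at most $\sigma_j\tau_j$. By (i) and Hoeffding's inequality, the conditional probability given $U$ that $Y_j(s)$ deviates from this mean by more than $\Delta/4$ is at most $2\exp(CH-n^{9/10}/8)$. Finally, $\lambda(s)_j$ differs from $Y_j(s)$ by at most $L$, and $s\lambda_j$ differs from $s\tau_j$ by at most $L$. Since $2L\le\Delta/2$ and $H=o(n^{9/10})$, we obtain \eqref{goal}.
\end{proof}

\section{The part of the diagram outside the long rows and columns}\label{SecCore}
For a tableau $T$ whose boxes, listed in the order of their entries, are $x_1,x_2,\ldots$, put
\[
R_d(T)=\sum_{0<b-a<d}\rho^{|x_a-x_b|}.
\]
When this quantity is small compared with the number of boxes, the functional $\phi$ is close to the Plancherel specialization $e_m\mapsto1/m!$. The idea that such ``diffusivity'' forces the Plancherel specialization is due to Matveev \cite[Section 1.4]{Matveev}. The next proposition is a version of it.

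\begin{prop}\label{PLANCH}
If $\kappa$ has sum $d$ and $1\le d\le|\Theta|$, then $|\phi_\Theta(e_\kappa)-1/\kappa!|\le C\,\E_\Theta R_d/|\Theta|$.
\end{prop}
\begin{proof}
Let $A$ be a skew diagram with $d$ boxes, and let $\sigma$ be the sum of $\rho^{|x-y|}$ over its pairs of distinct boxes. We claim that $|\phi_A(e_\kappa)-1/\kappa!|\le C\sigma$. If two boxes of $A$ are adjacent, then $\sigma\ge\frac12$, and there is nothing to prove. Otherwise the boxes lie in distinct rows and columns, running from northeast to southwest. All $d!$ orderings are then standard tableaux, with $w=e^{O(\sigma)}$. We have $X_\kappa=e^{O(\sigma)}$ for $d!/\kappa!$ of them, and $X_\kappa=0$ for the rest. This proves the claim.

Now apply \eqref{avg} with $A=\{x_{m+1},\ldots,x_{m+d}\}$, and average over the $|\Theta|-d+1\ge|\Theta|/d$ values of $m$. Each pair of boxes occurs for at most $d$ of these values.
\end{proof}

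We need diffusivity for a prescribed shape, and with a power saving.

\begin{prop}\label{DIFF}
There is $c_0=c_0(q,t)\in(0,\frac12]$ with the following property. Let $\lambda\in\Y_n$ and $1\le h\le n$. Suppose that $r,r'\ge0$ satisfy $\lambda_{r+1}\le h$ and $\lambda'_{r'+1}\le h$, and let $S=\{(i,j)\in\lambda:i>r,\ j>r'\}$. Then for every $d$
\[
\E_\lambda R_d(T|_S)\le Cn\,(h/n)^{c_0}.
\]
\end{prop}

The proof perturbs the tableau and compares partition functions, in the spirit of the deformation arguments of statistical mechanics, see for example \cite{Richthammer}. Separating two nearly equal entries gains a large amount of entropy, but changes $w$ only by a bounded factor.

\begin{proof}
Let $T$ be the continuous-time tableau of Section \ref{SecRows}. Put $a_{xy}=a_0\rho^{|x-y|/2}$, where $a_0>0$ is chosen so that $\sum_{y\in\mathbb Z^2}a_{xy}=1$. Define
\[
\mathcal N(\eta)=\E\sum_{\{x,y\}\subseteq S,\ x\ne y}a_{xy}\,\one\{|T(x)-T(y)|\le\eta\}\le n.
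\]

\emph{Step 1. The perturbation.} Fix $\eta>0$. Let $\xi=(\xi_x)_{x\in S}$ be uniform on $[0,1]^S$ and independent of $T$. Write $|x|=i+j$ for $x=(i,j)$. Put
\begin{equation}\label{pert}
T^*(x)=T(x)+\eta(|x|+\xi_x)\quad(x\in S),\qquad T^*(x)=T(x)\quad(x\notin S).
\end{equation}
The added term is nondecreasing along the rows and columns of $\lambda$, and $S\subseteq[1,h]^2$. So $T^*$ is almost surely a tableau with entries in $[0,1+3h\eta]$.

The order of the entries at $x,y\in S$ can change only if $|T(x)-T(y)|\le2\eta|x-y|$. The complement of $S$ lies in the half-planes $i\le r$ and $j\le r'$, so the sum of $\rho^{|x-y|}$ over $x\in S$ and $y\in\lambda\setminus S$ is $O(h)$. Hence
\begin{equation}\label{cost}
\E\log\frac{w(T)}{w(T^*)}\le Ch+C\sum_{\ell\ge1}\rho^{\ell/2}\mathcal N(2\ell\eta).
\end{equation}

Let $g(T^*,\xi)>0$ be any measurable function with $\int_{[0,1]^S}g(T^*,\xi)\,d\xi\le1$ for each $T^*$. For fixed $\xi$ the map $T\mapsto T^*$ is a translation. The integral of $w$ over tableaux with entries in $[0,1+3h\eta]$ is $(1+3h\eta)^n$ times the integral over tableaux with entries in $[0,1]$. Consequently
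\[
\E\Bigl[\frac{w(T^*)}{w(T)}\,g(T^*,\xi)\Bigr]\le(1+3h\eta)^n,
\]
and Jensen's inequality gives
\begin{equation}\label{entropy}
\E\log g(T^*,\xi)\le3nh\eta+\E\log\frac{w(T)}{w(T^*)}.
\end{equation}

\emph{Step 2. The choice of $g$.} Fix $A\ge4$ and a linear order $\prec$ on $S$. By \eqref{pert}, $T(y)$ is a function of $T^*$ and $\xi_y$. For $y\prec x$ let
\[
I_{xy}=\bigl\{z\in\R:\ |T^*(x)-\eta(|x|+z)-T(y)|\le\eta/A\bigr\}.
\]
This is an interval of length $2/A$ which depends only on $T^*$ and $\xi_y$. Define a probability density $g_{xy}$ on $\R$ by
\[
g_{xy}=\tfrac12\one_{[0,1]}+\tfrac A4\one_{I_{xy}}\quad\text{if $I_{xy}$ meets $[0,1]$},\qquad g_{xy}=\one_{[0,1]}\quad\text{otherwise}.
\]
Put
\[
g(T^*,\xi)=\prod_{x\in S}\Bigl(1-\sum_{y\prec x}a_{xy}+\sum_{y\prec x}a_{xy}\,g_{xy}(\xi_x)\Bigr).
\]
Integrating the variables $\xi_x$ from the last to the first, we see that $\int g\,d\xi\le1$.

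We always have $g_{xy}(\xi_x)\ge\frac12$. If $|T(x)-T(y)|\le\eta/A$, then $\xi_x\in I_{xy}$, and so $g_{xy}(\xi_x)\ge A/4$. If $|T(x)-T(y)|>2\eta$, then $I_{xy}$ misses $[0,1]$, and so $g_{xy}(\xi_x)=1$. By concavity of the logarithm,
\[
\E\log g\ge\E\sum_{y\prec x}a_{xy}\log g_{xy}(\xi_x)\ge\mathcal N(\eta/A)\log(A/4)-\mathcal N(2\eta)\log2 .
\]
Combine this with \eqref{cost} and \eqref{entropy}, and replace $\eta$ by $A\eta$. The result is
\begin{equation}\label{rec}
\mathcal N(\eta)\log(A/4)\le C_1\sum_{\ell\ge1}\rho^{\ell/2}\mathcal N(2\ell A\eta)+C_1h+3Anh\eta,
\end{equation}
where $C_1$ depends only on $q,t$, and not on $A$.

\emph{Step 3. Solving the inequality.} Choose $A$ so that $\log(A/4)\ge1+8C_1\sum_\ell\ell\rho^{\ell/2}$, and define $c_1\in(0,1)$ by $A^{c_1}=2$. Let
\[
M=\sup_{\eta\ge1/n}\frac{\mathcal N(\eta)}{n(h\eta)^{c_1}}<\infty .
\]
For $\eta\ge1/h$ the ratio is at most $1$. For $1/n\le\eta\le1/h$ we have $\mathcal N(2\ell A\eta)\le4\ell Mn(h\eta)^{c_1}$ and $h\le nh\eta\le n(h\eta)^{c_1}$. So by \eqref{rec} the ratio is at most $M/2+C_1+3A$. It follows that $M\le2C_1+6A$.

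Now list the boxes of $S$ as $x_1,x_2,\ldots$ in the order of their entries. For each $b<d$ we have $\sum_a(T(x_{a+b})-T(x_a))\le b$. Therefore at most $d^2/\eta$ of the pairs that occur in $R_d(T|_S)$ have entries more than $\eta$ apart, and
\[
\E R_d(T|_S)\le d^2/\eta+\mathcal N(\eta)/a_0 .
\]
Taking $\eta=(nh)^{-1/2}$, we obtain the claim with $c_0=c_1/2$.
\end{proof}

\section{Proof of Theorem \ref{ONE}}\label{SecOne}
By linearity it suffices to prove that
\begin{equation}\label{target}
\phi_\lambda(e_\kappa)=e_\kappa^o(\omega_\lambda)+O(n^{-c_0/100})
\end{equation}
for each fixed $\kappa$ with sum $d\ge1$ and all large $n$. We apply \eqref{avg} to short stretches of the path. On such a stretch the long rows, the long columns and the rest of the diagram are almost independent.

\subsection{The choice of scales}
At most $2n^{0.01}$ rows and columns of $\lambda$ have length at least $n^{0.99}$. Hence there is $h\in[n^{0.99},2n^{0.99}]$ such that no row or column has its length in the interval $(h,h+n^{0.98}/4)$. Let $r$ and $r'$ be the numbers of rows and of columns longer than $h$, so that $r,r'\le n^{0.01}$. Let $S$ be as in Proposition \ref{DIFF}. In this Section we write
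\[
\alpha=\Bigl(\frac{\lambda_1}n,\ldots,\frac{\lambda_r}n\Bigr),\qquad
\beta=\Bigl(\frac{\lambda'_1}n,\ldots,\frac{\lambda'_{r'}}n\Bigr),\qquad
\gamma=1-\sum_i\alpha_i-\sum_j\beta_j .
\]
Let $\Psi:\Sym\to\R$ be the homomorphism with $\Psi(p_1)=1$ and $\Psi(p_m)=\sum\alpha_i^m+\zeta_m\sum\beta_j^m$ for $m\ge2$.

We compare $\Psi$ with evaluation at $\omega_\lambda$. Including the remaining rows and columns changes $\Psi(p_m)$ by $O(h/n)$. The Frobenius coordinate of row $i$ differs from $\lambda_i$ by at most $\min(i,\lambda_i)\le\sqrt n$, and likewise for columns. For nonnegative sequences $a,\tilde a$ with sums at most $1$ we have
\begin{equation}\label{lip}
\Bigl|\sum_ia_i^m-\sum_i\tilde a_i^m\Bigr|\le2m\sup_i|a_i-\tilde a_i|\qquad(m\ge2).
\end{equation}
Therefore
\begin{equation}\label{Psi}
\Psi(e_\kappa)=e^o_\kappa(\omega_\lambda)+O(n^{-0.01}).
\end{equation}

\subsection{Splitting one stretch of the path}
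Put $N=\lfloor n^{0.97}\rfloor$, and recall that $\Delta=n^{0.95}$. Let $n/2\le m\le n-N$. Call the pair $(\lambda[m],\lambda[m+N])$ \emph{good} if both diagrams satisfy \eqref{lin}. Fix a good pair, and let $\Theta=\lambda[m+N]/\lambda[m]$. Let $\Theta_1$ be the part of $\Theta$ in the first $r$ rows, let $\Theta_2=\Theta\cap S$, and let $\Theta_3$ be the part in the first $r'$ columns. These are skew diagrams, and we put $N_a=|\Theta_a|$.

If $r\ge1$, then $\lambda[m]_r\ge h/2-2\Delta>r'$, and
\[
\lambda[m]_r-\lambda[m+N]_{r+1}\ge\tfrac12(\lambda_r-\lambda_{r+1})-4\Delta-N\ge N .
\]
The analogous inequalities hold for columns. So $\Theta$ is the disjoint union of $\Theta_1,\Theta_2,\Theta_3$. For $a<b$, each box of $\Theta_a$ lies strictly above and strictly to the right of each box of $\Theta_b$, at distance at least $N$. The standard tableaux of shape $\Theta$ are thus all the shuffles of standard tableaux of the three shapes. By \eqref{cut}, $\PB_\Theta$ has density $1+O(N^2\rho^N)$ with respect to a uniform shuffle of three independent tableaux with the laws $\PB_{\Theta_a}$.

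Label each of the boxes $x_1,\ldots,x_d$ by the index $a$ of the part that contains it. In a uniform shuffle, a given sequence of labels in which $a$ occurs $\ell_a$ times has probability $N_1^{\downarrow\ell_1}N_2^{\downarrow\ell_2}N_3^{\downarrow\ell_3}/N^{\downarrow d}$. For $x\in\Theta_a$ and $y\in\Theta_b$ we have $E(x,y)=1+O(\rho^N)$ if $a<b$, and $E(x,y)=0$ if $a>b$. So only those sequences of labels that are nondecreasing on each block of $\kappa$ contribute to $X_\kappa$. They correspond to the decompositions $\kappa=\kappa^1+\kappa^2+\kappa^3$ into sequences of nonnegative integers. Proposition \ref{LOCAL} now gives
\begin{equation}\label{conv}
\phi_\Theta(e_\kappa)=\sum_{\kappa^1+\kappa^2+\kappa^3=\kappa}\psi_1(e_{\kappa^1})\,\psi_2(e_{\kappa^2})\,\psi_3(e_{\kappa^3})+O(1/N).
\end{equation}
Here $\psi_a(f)=N^{-\ell}N_a^{\downarrow\ell}\phi_{\Theta_a}(f)$ for $f$ of degree $\ell$, with the conventions $\psi_a(1)=1$, and $\psi_a(f)=0$ for $\ell>N_a$.

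\subsection{The three factors}
For $i\le r$, row $i$ of $\Theta_1$ has $N\alpha_i+O(\Delta)$ boxes. Since $\alpha_i\ge n^{-0.01}$, this number is $N\alpha_i(1+O(n^{-0.01}))$. The same holds for the columns of $\Theta_3$, with $\beta_j$ in place of $\alpha_i$. In particular, $N_2/N=\gamma+O(n^{-0.01})$.

If $r\ge1$, then $N_1\ge n^{0.96}/2$. So Proposition \ref{ARM} applies to $\Theta_1$ with $z=\alpha/\sum\alpha_i$ and $\varepsilon=Cn^{-0.01}$. In the same way it applies to the transpose of $\Theta_3$, with parameters $(t,q)$. Using \eqref{dual} and homogeneity, we obtain
\[
\psi_1(f)=f(\alpha)+O(n^{-0.01}),\qquad \psi_3(f)=(\iota f)(\beta)+O(n^{-0.01}).
\]
These formulae are trivially true when $r=0$ or $r'=0$, respectively. Proposition \ref{PLANCH} gives
\[
\psi_2(e_{\kappa^2})=\frac{\gamma^{\ell}}{\kappa^2!}+O\bigl(n^{-0.01}+N^{-1}\E_{\Theta_2}R_d\bigr),
\]
where $\ell$ is the sum of $\kappa^2$. This remains true if $N_2<\ell$, because then $\gamma=O(n^{-0.01})$.

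The main terms are three homomorphisms, whose values on $p_m$ are $\sum\alpha_i^m$, $\gamma\one\{m=1\}$ and $\zeta_m\sum\beta_j^m$. These values add up to $\Psi(p_m)$. In view of the identity $\sum e_mz^m=\exp\sum(-1)^{m-1}p_mz^m/m$, the main terms in \eqref{conv} add up to $\Psi(e_\kappa)$. The density estimate for $\PB_\Theta$ also gives $\E_{\Theta_2}R_d\le2\,\E_\Theta R_d(T|_{\Theta_2})$. Thus, for every good pair,
\begin{equation}\label{window}
|\phi_\Theta(e_\kappa)-\Psi(e_\kappa)|\le Cn^{-0.01}+\frac CN\,\E_\Theta R_d(T|_{\Theta\cap S}).
\end{equation}

\subsection{Averaging over the stretches}
Let $B=\lfloor n/(3N)\rfloor$, and let $m$ run over the numbers $\lceil n/2\rceil+bN$ with $0\le b<B$. For each such $m$, formula \eqref{avg} says that $\phi_\lambda(e_\kappa)=\E_\lambda\phi_\Theta(e_\kappa)$. By Proposition \ref{LINEAR}, the pair fails to be good with probability $O(\exp(-n^{4/5}))$, and in that case we use $\phi_\Theta(e_\kappa)=O(1)$.

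For different $m$, the sets $\Theta\cap S$ are disjoint runs of consecutive boxes of $T|_S$. So the quantities $R_d(T|_{\Theta\cap S})$ add up to at most $R_d(T|_S)$. Averaging \eqref{window} and using Proposition \ref{DIFF}, we get
\[
|\phi_\lambda(e_\kappa)-\Psi(e_\kappa)|\le Cn^{-0.01}+\frac{C}{BN}\,\E_\lambda R_d(T|_S)\le Cn^{-c_0/100}.
\]
Together with \eqref{Psi} this proves \eqref{target}, and hence Theorem \ref{ONE}.\qed

\section{Proof of Theorem \ref{MAIN} and Corollary \ref{COR}}\label{SecMain}
The passage from one component to $k$ components, and from the kernel to the integral representation, follows Strahov \cite[Section 7]{Strahov} and \cite{KOO}.

\subsection{Asymptotics of the Martin kernel}
For a Jack parameter $\theta>0$, the estimate of Theorem \ref{ONE} holds with $c=1/2$ by \cite[Theorems 6.1 and 7.1]{KOO}. It is stated there with $\theta$-dependent Frobenius coordinates. These differ from the row and column lengths by $O(\sqrt n)$, so by \eqref{lip} they can be replaced with ours. Let $c\le1/2$ be an exponent that is valid for all of $\pi_1,\ldots,\pi_k$.

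Let $\tLambda$ and $\Lambda$ have components $\mu^{(l)}$ and $\lambda^{(l)}$, of sizes $m_l$ and $n_l$. Let $m=\sum m_l$. We may assume that $n\ge m$. A path in $\Gamma_\pi(G)$ is a shuffle of $k$ paths in the Young graph, and therefore
\[
K(\tLambda,\Lambda)=\frac{n^m}{n^{\downarrow m}}\prod_{l=1}^kd_l^{-m_l}\Bigl[\frac{n_l^{\downarrow m_l}}{n^{m_l}}\,\frac{\dim(\mu^{(l)},\lambda^{(l)})}{\dim\lambda^{(l)}}\Bigr].
\]
We claim that the $l$th bracket equals $P^o_{\mu^{(l)},l}(\omega_\Lambda)+O(n^{-c})$. If $m_l=0$, both quantities equal $1$. If $n_l<m_l$, both are $O(1/n)$. If $n_l\ge m_l\ge1$, the one-component estimate and the homogeneity of $P_{\mu^{(l)}}$ bound the error by $C(n_l/n)^{m_l}n_l^{-c}\le Cn^{-c}$. All the factors are bounded, so part (a) follows.

\subsection{The functions $\KK(\tLambda,\cdot)$}
The series in \eqref{ext} converge uniformly, because $\alpha^{(l)}_i,\beta^{(l)}_i\le1/i$. So the functions $p^o_{m,l}$ are continuous. The functions $\KK(\tLambda,\cdot)$ span the unital algebra that they generate.

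This algebra separates the points of $\Omega(G)$. Indeed, $p^o_{1,l}=\delta^{(l)}$. Suppose that two different pairs $(\alpha,\beta)$ and $(\tilde\alpha,\tilde\beta)$ give the same values of $p^o_{m,l}$ for all $m\ge2$. In both the Macdonald and the Jack case, $\zeta_m=(-1)^{m-1}\vartheta^m(a+o(1))$ as $m\to\infty$, for some $\vartheta,a>0$. For $z>0$, let $A_z$ be the multiplicity of $z$ in $\alpha$ minus its multiplicity in $\tilde\alpha$. Define $B_z$ in the same way for $\vartheta\beta$ and $\vartheta\tilde\beta$. Take the largest $z$ with $(A_z,B_z)\ne(0,0)$. Dividing the difference of the two values of $p^o_{m,l}$ by $z^m$, we get $A_z+(-1)^{m-1}aB_z\to0$, which is a contradiction. By the Stone--Weierstrass theorem, the functions $\KK(\tLambda,\cdot)$ span a dense subspace of $C(\Omega(G))$.

Every $\omega\in\Omega(G)$ is a limit of points $\omega_{\Lambda_n}$ with $\Lambda_n\in\Y_n^{(k)}$. If $\omega$ has finitely many nonzero coordinates, take rows and columns of lengths $n\alpha_i^{(l)}+o(n)$ and $n\beta_i^{(l)}+o(n)$, and place the remaining boxes of each component in a square of side $O(\sqrt n)$. Such points $\omega$ are dense, so the general case follows. By part (a), $\KK(\cdot,\omega)$ is then a limit of Martin kernels, and in particular it is nonnegative. It is harmonic by the Pieri rule and the relation $\sum_l\delta^{(l)}=1$.

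\subsection{The integral representation and the Martin boundary}
We have just seen that \eqref{rep} defines a harmonic function for every $\mathcal P$. By density, this function determines $\mathcal P$. Conversely, let $\varphi$ be harmonic, and let $\mathcal P_n$ be the image of $\mathcal M_n$ in $\Omega(G)$. For large $n$, harmonicity and part (a) give
\[
\varphi(\tLambda)=\sum_{\Lambda\in\Y_n^{(k)}}K(\tLambda,\Lambda)\mathcal M_n(\Lambda)=\int_{\Omega(G)}\KK(\tLambda,\omega)\,\mathcal P_n(d\omega)+O(n^{-c}).
\]
So every weak limit point of $(\mathcal P_n)$ satisfies \eqref{rep}. By compactness and uniqueness the whole sequence converges. This proves part (c).

By part (a), a sequence $\Lambda_j$ is regular if and only if $\KK(\cdot,\omega_{\Lambda_j})$ converges pointwise. The map $\omega\mapsto\KK(\cdot,\omega)$ is continuous and injective on a compact space, so it is a homeomorphism onto a closed set. Hence regularity is equivalent to the convergence of $\omega_{\Lambda_j}$. Since every $\omega$ occurs as a limit, the Martin boundary is the whole image of this map. The bijection in part (c) is affine, so the extreme harmonic functions correspond to the point masses. They are therefore exactly the functions $\KK(\cdot,\omega)$. This proves part (b).\qed

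\subsection{Proof of Corollary \ref{COR}}
(a) The maps $f\mapsto f^o(\omega)$ are nonnegative on all $P_\lambda$, as shown above. Conversely, let $\Psi$ be a homomorphism as in the statement. Then $\lambda\mapsto\Psi(P_\lambda)$ is harmonic, so $\Psi(f)=\int f^o\,d\mathcal P$ for some $\mathcal P$ and all $f$. Since $\Psi(f^2)=\Psi(f)^2$, each $f^o$ is constant on the support of $\mathcal P$. These functions separate points, so $\mathcal P$ is a point mass.

(b) Give each finite path from $\emptyset$ to $\lambda$ the probability equal to its weight times $P^o_\lambda(\omega)$. By harmonicity, this defines a random infinite path $(\lambda[n])_{n\ge0}$. The diagram $\lambda[n]$ has the required distribution, and given $\lambda[2n]$ the first $2n$ steps have the law $\PB_{\lambda[2n]}$. By Proposition \ref{LINEAR}, outside an event of probability $C\exp(-n^{4/5})$,
\[
\sup_i\Bigl|\frac{\lambda[n]_i}{n}-\frac{\lambda[2n]_i}{2n}\Bigr|\le4n^{-1/20},
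\]
and likewise for columns. Apply this with $n,2n,4n,\ldots$ in place of $n$. Outside an event of probability $C\exp(-n^{4/5})$, each sequence $\lambda[2^an]_i/(2^an)$ converges as $a\to\infty$, and its limit is within $Cn^{-1/20}$ of $\lambda[n]_i/n$. By Theorem \ref{MAIN}(c), the same sequence converges to $\alpha_i$ in probability. So on this event the limit is almost surely $\alpha_i$. The argument for columns is the same.\qed

\begin{thebibliography}{99}
\bibitem{Borodin} A. Borodin, The law of large numbers and the central limit theorem for the Jordan normal form of large triangular matrices over a finite field. J. Math. Sci. 96 (1999), 3455--3471.
\bibitem{BP} A. Bufetov and L. Petrov, Law of large numbers for infinite random matrices over a finite field. Selecta Math. 21 (2015); arXiv:1402.1772.
\bibitem{Gorin} V. Gorin, A law of large numbers for Macdonald coherent measures. arXiv:2609.14217 (2026).
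\bibitem{GKV} V. Gorin, S. Kerov, and A. Vershik, Finite traces and representations of the group of infinite matrices over a finite field. Adv. Math. 254 (2014), 331--395.
\bibitem{HH} A. Hora and T. Hirai, Harmonic functions on the branching graph associated with the infinite wreath product of a compact group. Kyoto J. Math. 54 (2014).
\bibitem{Kerov} S. Kerov, Generalized Hall--Littlewood symmetric functions and orthogonal polynomials. In: Representation Theory and Dynamical Systems, Adv. Soviet Math. 9 (1992), 67--94.
\bibitem{KOO} S. Kerov, A. Okounkov, and G. Olshanski, The boundary of the Young graph with Jack edge multiplicities. Int. Math. Res. Not. (1998), no. 4; arXiv:q-alg/9703037.
\bibitem{Kingman} J. F. C. Kingman, The representation of partition structures. J. London Math. Soc. (2) 18 (1978), 374--380.
\bibitem{Macdonald} I. G. Macdonald, Symmetric Functions and Hall Polynomials. Second edition, Oxford University Press, 1995.
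\bibitem{Matveev} K. Matveev, Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture. Ann. of Math. 189 (2019); arXiv:1711.06939.
\bibitem{Richthammer} T. Richthammer, Translation-invariance of two-dimensional Gibbsian point processes. Comm. Math. Phys. 274 (2007).
\bibitem{Safonkin} N. Safonkin, Semifinite harmonic functions on branching graphs. arXiv:2108.07850 (2021).
\bibitem{Strahov} E. Strahov, Multiple partition structures and harmonic functions on branching graphs. arXiv:2209.01855 (2022).
\bibitem{Thoma} E. Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe. Math. Z. 85 (1964), 40--61.
\bibitem{VK} A. Vershik and S. Kerov, Asymptotic theory of characters of the symmetric group. Funct. Anal. Appl. 15 (1981), 246--255.
\end{thebibliography}
\end{document}
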